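\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\F{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\tf{\tilde f}
\def\tu{\tilde u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Loomis' theorem beyond countable spectra]{Loomis' Theorem Beyond Countable Spectra and the Stability of Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
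By Loomis' theorem, a bounded uniformly continuous function outside a suitable class $\F$ has uncountable reduced spectrum. We show that this spectrum carries an atomless measure which is dominated by the resolvent and whose mass is comparable to the distance from the function to $\F$. Without uniform continuity, one explicit term has to be added. This gives theorems of Loomis and Arendt-Batty-Lyubich-V\~u type for spectra of any Hausdorff dimension, with sharp exponents. In spaces with the analytic Radon-Nikodym property we also remove the null set hypothesis from a Tauberian theorem of Arendt-Batty type.
\end{abstract}

\maketitle

\section{Introduction}

Two basic results on the long time behavior of bounded solutions of linear equations rest on the countability of a spectrum. Loomis' theorem \cite{loo} says that a bounded uniformly continuous scalar function with countable spectrum is almost periodic. The Arendt-Batty-Lyubich-V\~u theorem \cite{ab88,lv} says that a bounded $C_0$-semigroup is strongly stable if its generator has countable imaginary spectrum and the adjoint of the generator has no imaginary eigenvalues. Both belong to a theory in which the spectrum of a function $f$ is taken modulo a class $\F$, and countability of this reduced spectrum $sp_\F(f)$ is used to prove that $f\in\F$. See \cite{bask,lz,rv,ab97} and the monograph \cite{abhn}.

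\medskip
Nguyen Van Minh \cite[Theorems 2.25 and 3.6]{min} formulated such results, on the line and on the half line, for all bounded continuous functions. In that generality they are false. Counterexamples are given by Basit and G\"unzler \cite{bg}, and the corrigendum to \cite{min} restores the assumption of uniform continuity. Without it, conclusions are available for the convolutions $\varphi*f$; see Basit and Pryde \cite{bp}.

\medskip
Countability cannot be replaced by a weaker condition on the size of the spectrum alone, since every uncountable closed set carries an atomless measure. Larger spectra have therefore been treated under pointwise conditions on the resolvent. A bounded semigroup with generator $A$ is stable if $\bigcap_{\xi\in\R}\Rg(i\xi-A)$ is dense (Batty, Chill and Tomilov \cite{bct}). It is also stable if, for a dense set of vectors $x$, one has $\alpha R(\alpha+i\xi,A)^2x\to0$ as $\alpha\downarrow0$ for every $\xi$ (Chill and Tomilov \cite{ct}). In spaces of Fourier type $p$ the ranges of $(i\xi-A)^{1/p}$ suffice (Borichev, Chill and Tomilov \cite{boct}). These criteria gain nothing when the spectrum is small. A second group of results, which begins with \cite{aor,ab88}, allows a singular set of Lebesgue measure zero on which the partial Fourier integrals are bounded. The most general versions known to us are those of Debruyne and Vindas \cite{dv} and of Callewaert, Neyt and Vindas \cite{cnv}.

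\medskip
Our main result, Theorem \ref{the loomis}, is a quantitative form of Loomis' theorem which assumes neither countability nor uniform continuity. Let $\F$ be any nonzero class on the line allowed in \cite{min}. Let $\tf$ be the class of a bounded continuous function $f$ modulo $\F$, and let $R(\lambda)$ be the resolvent of $d/dt$. For each $k\ge1$ we construct a measure $\mu$ on $sp_\F(f)$, \emph{without atoms}, such that
\[
\mu([\xi-\alpha,\xi+\alpha])\le\|\alpha^kR(\alpha+i\xi)^k\tf\|\qquad(\xi\in\R,\ \alpha>0)
\]
and, with constants depending only on $k$,
\[
\dist(f,\F)\asymp\mu(\R)+\dist(f,\F+BUC).
\]
Loomis' theorem follows because an atomless measure vanishes on countable sets. The last term is exactly what is missing in \cite{min}. The domination gives more. For instance, a uniformly continuous $f$ belongs to $\F$ if $sp_\F(f)$ has $\sigma$-finite $d$-dimensional Hausdorff measure, $0<d<1$, and $\|R(\alpha+i\xi)\tf\|=o(\alpha^{d-1})$ at all but countably many of its points. For almost periodic functions, no other closed set has this property (Proposition \ref{pro sharp}).

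\medskip
The measure is constructed in Theorem \ref{the measure}, which takes the place of Gelfand's theorem in the usual proofs. Section 3 treats the half line. There we also show that the null set hypothesis in \cite[Theorem 2.6]{cnv} is superfluous for scalar functions, and more generally in spaces with the analytic Radon-Nikodym property (Theorem \ref{the tauber}). Section 4 contains the applications to evolution equations. Among them is a scale of range conditions in which the power of $i\xi-A$ is matched to the dimension of the imaginary spectrum (Corollary \ref{cor range}).

\medskip
Several tools are borrowed. The language of $L^1$-modules is that of Baskakov \cite{bask}. Partitions of unity over intervals of unequal lengths come from the theory of removable singularities \cite{hp}, and the dyadic construction of a measure from a content is Frostman's (see \cite{car,mat}). For self-adjoint operators, where a spectral measure is given in advance, its study by means of Hausdorff measures is well established \cite{last}. The main additional observation here is that an atom of the Frostman measure produces an eigenvector.

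\bigskip
We use the following notation.
\begin{enumerate}
\item $\X$ is a complex Banach space, and $J$ stands for $\R$ or $\R^+=[0,\infty)$.
\item $BC(J,\X)$, $BUC(J,\X)$ and $C_0(\R^+,\X)$ consist of the bounded continuous functions, the bounded uniformly continuous functions, and the continuous functions tending to $0$. They carry the supremum norm. $AP(\X)$ and $AA(\X)$ are the spaces of almost periodic and almost automorphic functions on $\R$.
\item $L^1=L^1(\R)$ and $\hat\varphi(\eta)=\int e^{-i\eta t}\varphi(t)\,dt$. The inverse transform of $\chi$ is $\check\chi$.
\item $I(\xi,\alpha)=[\xi-\alpha,\xi+\alpha]$ and $\Delta(\eta)=\min\{1,\max\{2-|\eta|,0\}\}$.
\item A gauge is a continuous nondecreasing function $h$ on $[0,\infty)$ that vanishes exactly at $0$. The corresponding Hausdorff measure is $\cH^h$, or $\cH^d$ if $h(r)=r^d$. Hausdorff dimension is denoted by $\dim_H$.
\item For a closed operator $A$ we put $R(\lambda,A)=(\lambda-A)^{-1}$ and $\sigma_i(A)=\{\xi\in\R:i\xi\in\sigma(A)\}$.
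\end{enumerate}
Estimates $O(\cdot)$ and $o(\cdot)$ in $\alpha$ refer to $\alpha\downarrow0$. They need not be uniform in $\xi$.

\section{Spectral Measures for Bounded Functions on the Line}

\subsection{Spectrum and resolvent}
Differentiation need not induce an operator on $BC(\R,\X)/\F$ (see \cite{bg}), so we work with convolutions. By a \emph{module} we mean a Banach space $\Y$ with a bilinear action of $L^1$ such that
\[
\|\varphi*y\|\le\|\varphi\|_1\|y\|,\qquad \varphi*(\psi*y)=(\varphi*\psi)*y .
\]
Let $r_\lambda(t)=e^{\lambda t}\mathbf 1_{t<0}$ if $\re\lambda>0$, and $r_\lambda(t)=-e^{\lambda t}\mathbf 1_{t>0}$ if $\re\lambda<0$. Then $\hat r_\lambda(\eta)=(\lambda-i\eta)^{-1}$ and $\|r_\lambda\|_1=1/|\re\lambda|$.

\begin{definition}
For an element $y$ of a module $\Y$ and an integer $k\ge1$, put $R(\lambda)y=r_\lambda*y$ and
\begin{align*}
sp(y)&=\{\xi\in\R:\ \hat\varphi(\xi)=0\text{ whenever }\varphi*y=0\},\\
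m_k(y;\xi,\alpha)&=\|\alpha^kR(\alpha+i\xi)^ky\|\qquad(\xi\in\R,\ \alpha>0),\\
\|y\|_*&=\sup\{\|\psi*y\|:\ \|\psi\|_1\le1\}.
\end{align*}
A real number $\xi$ is an \emph{eigenvalue} of $\Y$ if there is $z\ne0$ in $\Y$ with $\varphi*z=\hat\varphi(\xi)z$ for all $\varphi\in L^1$.
\end{definition}

The set $sp(y)$ is closed. By density, the supremum defining $\|y\|_*$ may be restricted to those $\psi$ for which $\supp\hat\psi$ is compact. We need three standard facts (see \cite{rs}).
\begin{enumerate}
\item[(W1)] If $\supp\hat\varphi$ is compact and disjoint from $sp(y)$, then $\varphi*y=0$.
\item[(W2)] For $\kappa\in L^1$ put $\kappa_{\xi,\alpha}(t)=\alpha e^{i\xi t}\kappa(\alpha t)$. For every $\varphi\in L^1$,
\[
\|\varphi*\kappa_{\xi,\alpha}-\hat\varphi(\xi)\kappa_{\xi,\alpha}\|_1\le\int|\varphi(s)|\,\|\kappa(\cdot-\alpha s)-\kappa\|_1\,ds\to0\quad(\alpha\downarrow0).
\]
\item[(W3)] If $\chi$ is Lipschitz with compact support, then $\|\check\chi\|_1^2\le\|\chi\|_2\|\chi'\|_2$ (the Carlson-Beurling inequality). In particular $\|\check\Delta\|_1\le2$.
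\end{enumerate}

\begin{lemma}\label{lem basic}
Let $y$ be an element of a module.
\begin{enumerate}
\item $m_k(y;\cdot,\cdot)$ is continuous, and $m_{k+1}\le m_k\le\|y\|$.
\item If $0<\alpha'\le\alpha$, then $m_k(y;\xi',\alpha')\le(1+|\xi-\xi'|/\alpha)^k\,m_k(y;\xi,\alpha)$.
\item If $\lambda\mapsto R(\lambda)y$ extends holomorphically from $\C\setminus i\R$ to a neighborhood of $i\xi$, then $\xi\notin sp(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\lambda\mapsto r_\lambda$ is continuous and $\|\alpha r_{\alpha+i\xi}\|_1=1$. For (2), put $\lambda=\alpha+i\xi$ and $\lambda'=\alpha'+i\xi'$. The resolvent identity gives
\[
\alpha'R(\lambda')=\Big(\frac{\alpha'}{\alpha}+\frac{\lambda-\lambda'}{\alpha}\,\alpha'R(\lambda')\Big)\alpha R(\lambda).
\]
The two factors commute, and the first has norm at most $1+|\xi-\xi'|/\alpha$. For (3), let $\hat\varphi$ be smooth and supported near $\xi$, with $\hat\varphi(\xi)\ne0$. Fourier inversion gives
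\[
(e^{-\alpha|\cdot|}\varphi)*y=\frac1{2\pi}\int\hat\varphi(\eta)\big(R(\alpha+i\eta)y-R(-\alpha+i\eta)y\big)\,d\eta .
\]
Letting $\alpha\downarrow0$ we obtain $\varphi*y=0$.
\end{proof}

\subsection{A measure dominated by the resolvent}
We first decompose an element according to a cover of its spectrum. The intervals may have any lengths and may overlap in any way.

\begin{lemma}\label{lem cover}
Let $y$ be an element of a module, and let $\psi\in L^1$ have compactly supported Fourier transform. Suppose that the intervals $I(\xi_j,\alpha_j)$, $1\le j\le n$, cover $sp(y)\cap\supp\hat\psi$. Then there are $\psi_j\in L^1$ with $\supp\hat\psi_j\subset I(\xi_j,4\alpha_j)$ such that
\[
\psi*y=\sum_{j=1}^n\psi_j*y,\qquad\|\psi_j*y\|\le B_k\|\psi\|_1\,m_k(y;\xi_j,\alpha_j),
\]
where $B_k=5^k\sqrt{8(k+1)}$.
\end{lemma}

\begin{proof}
Arrange that $\alpha_1\ge\dots\ge\alpha_n$. Put $\Phi_0=0$ and
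\[
\Phi_j(\eta)=\max_{l\le j}\Delta\Big(\frac{\eta-\xi_l}{2\alpha_l}\Big),\qquad\chi_j=\Phi_j-\Phi_{j-1},\qquad\psi_j=\psi*\check\chi_j .
\]
Since $\Phi_n=1$ near $sp(y)\cap\supp\hat\psi$, (W1) gives $\psi*y=\sum\psi_j*y$.

We have $0\le\chi_j\le1$ and $\supp\chi_j\subset I(\xi_j,4\alpha_j)$. Because of the ordering, $\Phi_j$ and $\Phi_{j-1}$ are Lipschitz with constant $1/(2\alpha_j)$. Hence the function
\[
g_j(\eta)=\chi_j(\eta)\big(1+i(\xi_j-\eta)/\alpha_j\big)^k
\]
satisfies $|g_j|\le5^k$ and $|g_j'|\le(k+1)5^k/\alpha_j$. By (W3), $\|\check g_j\|_1\le B_k$. Comparing Fourier transforms, we see that
\[
\psi_j*y=\psi*\check g_j*\big(\alpha_j^kR(\alpha_j+i\xi_j)^ky\big),
\]
and the estimate follows.
\end{proof}

\begin{theorem}\label{the measure}
Let $y$ be an element of a module $\Y$, let $k\ge1$, and put $C_k=2\cdot3^{k+1}B_k$. There is a finite positive Borel measure $\mu$, concentrated on $sp(y)$, such that
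\begin{enumerate}
\item $\mu(I(\xi,\alpha))\le m_k(y;\xi,\alpha)$ for all $\xi\in\R$ and $\alpha>0$;
\item $\|y\|_*\le C_k\,\mu(\R)$;
\item every atom of $\mu$ is an eigenvalue of $\Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $m=m_k(y;\cdot,\cdot)$. Choose $\psi$ and $L>0$ with $\|\psi\|_1\le1$, $\supp\hat\psi\subset[-L,L]$ and $\|\psi*y\|\ge\|y\|_*/2$.

\medskip
\emph{Step 1: a dyadic construction.} Fix $\theta\in[0,1]$. Let $\mathcal T_\theta$ be the tree of closed intervals obtained from $Q_0=[\theta-L-1,\theta+L]$ by repeated bisection. For $Q=I(\xi,\alpha)\in\mathcal T_\theta$ put $\omega(Q)=m(\xi,\alpha)$ if $Q$ meets $sp(y)$, and $\omega(Q)=0$ otherwise. Let $c(Q)$ be the infimum of $\sum\omega(P_j)$ over all subdivisions of $Q$ into finitely many intervals $P_j\in\mathcal T_\theta$. If $Q'$ and $Q''$ are the halves of $Q$, then
\begin{equation}\label{rec}
c(Q)=\min\{\omega(Q),\,c(Q')+c(Q'')\}.
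\end{equation}
Lemma \ref{lem cover} gives $\|y\|_*\le2B_k\,c(Q_0)$.

Define masses recursively by
\[
b(Q_0)=c(Q_0),\qquad b(Q')=b(Q)\,\frac{c(Q')}{c(Q')+c(Q'')},
\]
with the value $0$ if the denominator vanishes. By \eqref{rec} and induction, $b(Q)\le c(Q)\le\omega(Q)$ and $b(Q)=b(Q')+b(Q'')$. So $b$ defines a measure on the space of infinite branches of $\mathcal T_\theta$. Let $\mu_\theta$ be its image under the map that sends a branch to its limit point. Then $\mu_\theta(\R)=c(Q_0)$. A branch whose limit is outside $sp(y)$ contains an interval with $\omega=0$, so $\mu_\theta$ is concentrated on $sp(y)$.

Given $\xi$ and $\alpha$, take the first generation of $\mathcal T_\theta$ whose intervals have radius at most $\alpha$. At most three of these intervals meet $I(\xi,\alpha)$, and their centers are within $2\alpha$ of $\xi$. By Lemma \ref{lem basic}(2),
\begin{equation}\label{dom theta}
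\mu_\theta(I(\xi,\alpha))\le3^{k+1}m(\xi,\alpha).
\end{equation}

\medskip
\emph{Step 2: atoms.} Suppose that $\mu_\theta(\{\xi\})>0$ and that $\xi$ is not an endpoint of an interval of $\mathcal T_\theta$. We show that $\xi$ is an eigenvalue. Exactly one branch $Q_0\supset Q_1\supset\cdots$ converges to $\xi$. Let $Q_n^*$ be the other half of $Q_{n-1}$. All $c(Q_n)$ are positive, and
\[
0<\mu_\theta(\{\xi\})=c(Q_0)\prod_{n\ge1}\Big(1+\frac{c(Q_n^*)}{c(Q_n)}\Big)^{-1}.
\]
Since $c(Q_n)\le\|y\|$, it follows that
\begin{equation}\label{summable}
\sum_{n\ge1}c(Q_n^*)<\infty .
\end{equation}

Let $v_r=(\check\Delta)_{\xi,r}$, so that $\hat v_r(\eta)=\Delta((\eta-\xi)/r)$. Fix $n$. For all small $r$ we have $I(\xi,2r)\subset Q_n$. If also $0<s<r$, then $\supp(\hat v_r-\hat v_s)$ is a compact subset of $Q_n\setminus\{\xi\}$. It is therefore covered by finitely many $Q_j^*$ with $j>n$. We apply Lemma \ref{lem cover} to subdivisions of these intervals and take the infimum, which gives
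\[
\|v_r*y-v_s*y\|\le4B_k\sum_{j>n}c(Q_j^*).
\]
By \eqref{summable}, the limit $z=\lim_{r\downarrow0}v_r*y$ exists. By (W2), $\varphi*z=\hat\varphi(\xi)z$ for all $\varphi\in L^1$.

It remains to check that $z\neq0$. Let $\kappa$ be the $k$-th convolution power of $r_1$. Then $\|\kappa\|_1=1$ and $m(\xi,\alpha)=\|\kappa_{\xi,\alpha}*y\|$. Applying (W2) with $\varphi=v_r$, we get
\[
\limsup_{\alpha\downarrow0}m(\xi,\alpha)\le\|v_r*y\|\qquad(r>0).
\]
Together with \eqref{dom theta}, this yields $0<\mu_\theta(\{\xi\})\le3^{k+1}\|z\|$.

\medskip
\emph{Step 3: averaging.} For an interval $Q$ at a fixed position in the tree, $\omega(Q)$ is a Borel function of $\theta$. Hence so are $c(Q)$ and $b(Q)$. The integral of a continuous function against $\mu_\theta$ is a limit of Riemann sums with weights $b(Q)$. By a monotone class argument, $\theta\mapsto\mu_\theta(E)$ is then Borel for every Borel set $E$. Put
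\[
\mu=3^{-k-1}\int_0^1\mu_\theta\,d\theta .
\]
By Step 1, $\mu$ is concentrated on $sp(y)$ and satisfies (1) and (2). A given $\xi$ is an endpoint in $\mathcal T_\theta$ for only countably many $\theta$. If $\xi$ is not an eigenvalue, Step 2 gives $\mu_\theta(\{\xi\})=0$ for all other $\theta$. This proves (3).
\end{proof}

Next we list sets that a dominated measure cannot charge.

\begin{definition}
Let $m:\R\times(0,\infty)\to[0,\infty]$. A subset of $\R$ is \emph{negligible for $m$} if it is a countable union of sets $E$, each of which has one of the following properties.
\begin{enumerate}
\item[(N0)] $E$ is countable, and $m(\xi,\alpha)=o(1)$ for each $\xi\in E$.
\item[(N1)] For some gauge $h$, $E$ has $\sigma$-finite $\cH^h$-measure and $m(\xi,\alpha)=o(h(\alpha))$ for each $\xi\in E$.
\item[(N2)] For some gauge $h$, $\cH^h(E)=0$ and $m(\xi,\alpha)=O(h(\alpha))$ for each $\xi\in E$.
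\item[(N3)] $\liminf_{\alpha\downarrow0}m(\xi,\alpha)/\alpha=0$ for each $\xi\in E$.
\item[(N4)] $E$ is Lebesgue null, and $\liminf_{\alpha\downarrow0}m(\xi,\alpha)/\alpha<\infty$ for each $\xi\in E$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem null}
Let $\mu$ be a finite positive Borel measure with $\mu(I(\xi,\alpha))\le m(\xi,\alpha)$ for all $\xi$ and $\alpha$. Then every set that is negligible for $m$ has outer $\mu$-measure zero.
\end{lemma}

\begin{proof}
These are the usual density arguments. Case (N0) is clear. For $\varepsilon>0$ let $E_{\varepsilon,n}$ be the set of $\xi\in E$ such that $m(\xi,\alpha)\le\varepsilon h(\alpha)$ for all $\alpha\le1/n$. A set of diameter $r\le1/n$ that meets $E_{\varepsilon,n}$ has outer measure at most $\varepsilon h(r)$. Hence $\mu^*(E_{\varepsilon,n})\le\varepsilon\cH^h(E)$. In case (N2), $E=\bigcup_nE_{n,n}$, so $\mu^*(E)=0$. In case (N1) we may assume that $\cH^h(E)<\infty$. The sets $E_{\varepsilon,n}$ increase to $E$, so $\mu^*(E)\le\varepsilon\cH^h(E)$ for every $\varepsilon>0$.

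By the differentiation theorem \cite[Theorem 2.12]{mat}, the limit
\[
D(\xi)=\lim_{\alpha\downarrow0}\frac{2\alpha}{\mu(I(\xi,\alpha))}
\]
exists and is finite $\mu$-a.e., and $D=0$ $\mu$-a.e.\ on each Lebesgue null set. In case (N3) there is no point of $E$ at which the limit is finite. In case (N4) there is no point of $E$ at which it is zero.
\end{proof}

\subsection{Loomis' theorem for uncountable spectra}
We consider two conditions on a closed subspace $\F$ of $BC(\R,\X)$.
\begin{enumerate}
\item[(F1)] $r_\lambda*\F\subset\F$ whenever $\re\lambda\ne0$.
\item[(F2)] If $g\in BC(\R,\X)$ is continuously differentiable and $g'-i\xi g\in\F$ for some $\xi\in\R$, then $g\in\F$.
\end{enumerate}
Every nonzero space satisfying Condition F of \cite{min} has both properties. Indeed, (F1) is one of the axioms there, and (F2) follows from stability under bounded primitives and under multiplication by characters. If $\X$ does not contain $c_0$, then $AP(\X)$ and $AA(\X)$ are examples. For $AP(\X)$ this is the Bohl-Bohr-Kadets theorem \cite{lz}; for $AA(\X)$ see \cite[Example 2.5]{min}.

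By uniqueness of Laplace transforms, the functions $r_\lambda$ span a dense subspace of $L^1$. So (F1) implies $L^1*\F\subset\F$ (compare \cite[Proposition 3.2]{bp}), and $\Y=BC(\R,\X)/\F$ is a module. We write $\tf$ for the class of $f$, and put
\[
sp_\F(f)=sp(\tf),\qquad\delta_\F(f)=\dist\big(f,\F+BUC(\R,\X)\big).
\]
By Lemma \ref{lem basic}(3), $sp_\F(f)$ is contained in the set of real $\xi$ for which $R(\lambda)\tf$ is singular at $i\xi$. The latter set is the spectrum used in \cite{min}.

If $g\in BUC(\R,\X)$, then $nR(n)g\to g$ uniformly. Hence $\limsup_n\|\tf-nR(n)\tf\|\le2\|\tf-\tilde g\|$, and therefore
\begin{equation}\label{defect}
\delta_\F(f)\le\|\tf\|\le\|\tf\|_*+2\delta_\F(f).
\end{equation}

We can now prove the main result.

\begin{theorem}\label{the loomis}
Let $\F$ satisfy {\rm(F1)} and {\rm(F2)}, let $f\in BC(\R,\X)$, and let $k\ge1$. There is a positive measure $\mu$ without atoms, concentrated on $sp_\F(f)$, such that
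\begin{equation}\label{dom}
\mu(I(\xi,\alpha))\le\|\alpha^kR(\alpha+i\xi)^k\tf\|\qquad(\xi\in\R,\ \alpha>0)
\end{equation}
and
\begin{equation}\label{main}
\max\{\mu(\R),\delta_\F(f)\}\le\dist(f,\F)\le C_k\,\mu(\R)+2\delta_\F(f).
\end{equation}
Moreover, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] $f\in\F$.
\item[(b)] $\delta_\F(f)=0$, and $sp_\F(f)$ is the union of a countable set and a set negligible for $m_k(\tf;\cdot,\cdot)$.
\item[(c)] $\delta_\F(f)=0$, and $\liminf_{\alpha\downarrow0}\alpha\|R(\alpha+i\xi)^2\tf\|=0$ for all but countably many $\xi\in sp_\F(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\Y$ has no eigenvalues. Suppose that $\varphi*\tilde g=\hat\varphi(\xi)\tilde g$ for all $\varphi\in L^1$. Take a Schwartz function $\varphi$ with $\hat\varphi(\xi)=1$. Then $g_1=\varphi*g$ is a smooth representative of $\tilde g$. The transform of $\varphi'-i\xi\varphi$ vanishes at $\xi$, so
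\[
g_1'-i\xi g_1=(\varphi'-i\xi\varphi)*g\in\F .
\]
By (F2), $\tilde g=0$.

Thus the measure given by Theorem \ref{the measure} for $y=\tf$ has no atoms. Letting $\alpha\to\infty$ in \eqref{dom} shows that $\mu(\R)\le\|\tf\|=\dist(f,\F)$. The rest of \eqref{main} follows from \eqref{defect}.

Clearly (a) implies (b) and (c). If (b) holds, then $\mu=0$ by Lemma \ref{lem null} and the absence of atoms, and \eqref{main} gives (a). By (N3), assertion (c) implies (b) with $k=2$, and hence it implies (a).
\end{proof}

\begin{remark}
The classical theorem, and the corrected form of \cite[Theorem 2.25]{min}, is the case of (b)$\Rightarrow$(a) in which $f$ is uniformly continuous and the negligible set is empty. The condition $\delta_\F(f)=0$ does not follow from the others. For example, $\F=BUC(\R,\X)$ satisfies (F1) and (F2), and $sp_\F(f)=\emptyset$ for every $f$. Examples with $\F=AP(\C)$ are given in \cite[Section 3]{bg}.
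\end{remark}

\begin{corollary}\label{cor ap}
Suppose that $\X$ does not contain $c_0$, and let $\F$ be $AP(\X)$ or $AA(\X)$. Let $f\in BC(\R,\X)$ satisfy $\delta_\F(f)=0$, and let $0<d<1$. Assume that $sp_\F(f)$ has $\sigma$-finite $\cH^d$-measure and that
\begin{equation}\label{means}
\sup_{s\in\R}\Big\|\int_s^{s+T}e^{-i\xi t}f(t)\,dt\Big\|=o(T^{1-d})\qquad(T\to\infty)
\end{equation}
for all but countably many $\xi\in sp_\F(f)$. Then $f\in\F$. If $\cH^d(sp_\F(f))=0$, then $O(T^{1-d})$ suffices in \eqref{means}.
\end{corollary}

\begin{proof}
Integration by parts gives
\begin{equation}\label{parts}
\alpha R(\alpha+i\xi)f(s)=\alpha^2\int_0^\infty e^{-\alpha T}\int_0^Te^{-i\xi t}f(s+t)\,dt\,dT .
\end{equation}
So $m_1(\tf;\xi,\alpha)$ is $o(\alpha^d)$, respectively $O(\alpha^d)$, and (N1) or (N2) applies.
\end{proof}

The conditions on the size of the spectrum are exact, already for scalar functions.

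\begin{proposition}\label{pro sharp}
Let $0<d<1$, and let $\Lambda\subset\R$ be a closed set whose $\cH^d$-measure is not $\sigma$-finite. There is $f\in BUC(\R,\C)$ with spectrum in $\Lambda$ that satisfies \eqref{means} uniformly in $\xi\in\R$ and is not almost periodic. If we only assume $\cH^d(\Lambda)>0$, the same holds with $O$ in place of $o$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is compact. A compact subset of $\R$ of non-$\sigma$-finite $\cH^d$-measure has positive $\cH^h$-measure for some gauge $h(r)=o(r^d)$; this is a theorem of Besicovitch \cite{bes} (see also \cite{rog}). Under the second assumption take $h(r)=r^d$. Frostman's lemma \cite[Chapter II]{car} gives a probability measure $\nu$ on $\Lambda$ with $\nu(I(\xi,r))\le Ch(r)$ for all $\xi$ and $r$. Thus $\nu(I(\xi,r))\le\varepsilon(r)r^d$, where $\varepsilon$ is bounded and, in the first case, $\varepsilon(r)\to0$ as $r\downarrow0$.

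Put $f(t)=\int e^{i\eta t}d\nu(\eta)$. The left side of \eqref{means} is at most
\[
\int\min\Big\{T,\frac2{|\eta-\xi|}\Big\}\,d\nu(\eta)\le4T\sum_{j\ge0}2^{-j}\nu(I(\xi,2^j/T))\le4T^{1-d}\sum_{j\ge0}2^{-j(1-d)}\varepsilon(2^j/T).
\]
This gives the required estimates. Since $\nu$ has no atoms, all Bohr coefficients of $f$ vanish. As $f(0)=1$, the function $f$ is not almost periodic.
\end{proof}

\section{The Case of the Half Line}

For $f\in BC(\R^+,\X)$ let $f^0$ be its extension by zero, and put $\varphi*f=(\varphi*f^0)|_{\R^+}$. In particular,
\[
r_\lambda*f(t)=\begin{cases}\int_t^\infty e^{\lambda(t-s)}f(s)\,ds,&\re\lambda>0,\\[3pt]-\int_0^te^{\lambda(t-s)}f(s)\,ds,&\re\lambda<0.\end{cases}
\]
We impose the following part of Condition $F^+$ of \cite{min}.
\begin{enumerate}
\item[(F$^+$)] $\F$ is a closed subspace of $BC(\R^+,\X)$, it contains $C_0(\R^+,\X)$, and $r_\lambda*\F\subset\F$ whenever $\re\lambda\ne0$.
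\end{enumerate}
As before, $L^1*\F\subset\F$. The difference $(\varphi*\psi)*f-\varphi*(\psi*f)$ is the convolution of $\varphi$ with a bounded function supported in $(-\infty,0]$, so it lies in $C_0(\R^+,\X)$. Hence $BC(\R^+,\X)/\F$ is a module. We put $sp_\F^+(f)=sp(\tf)$ and $\delta_\F(f)=\dist(f,\F+BUC(\R^+,\X))$. Inequality \eqref{defect} holds with the same proof.

\begin{theorem}\label{the half}
Let $\F$ satisfy {\rm(F$^+$)}, let $f\in BC(\R^+,\X)$, and let $k\ge1$. There is a positive measure $\mu$, concentrated on $sp^+_\F(f)$, that satisfies \eqref{dom} and \eqref{main}. In particular, $f\in\F$ if and only if $\delta_\F(f)=0$ and $sp_\F^+(f)$ is negligible for $m_k(\tf;\cdot,\cdot)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{the measure} to $\tf$, and use \eqref{defect} and Lemma \ref{lem null}.
\end{proof}

\begin{remark}
Here $\mu$ may have atoms, so countable sets require the ergodic condition in (N0). Using (N0) alone gives the corrected form of \cite[Theorem 3.6]{min}. Now let $\F=C_0=C_0(\R^+,\X)$. Then $sp^+_{C_0}(f)$ is the set where the Laplace transform $\cL f$ fails to have local pseudofunction boundary behavior in the sense of \cite{dv,cnv}. By \eqref{parts}, the condition
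\begin{equation}\label{bdd}
\sup_{t\ge0}\Big\|\int_0^te^{-i\xi s}f(s)\,ds\Big\|<\infty
\end{equation}
implies $m_1(\tf;\xi,\alpha)=O(\alpha)$. So (N4) contains \cite[Theorem 2.6]{cnv}, according to which $f\in BUC(\R^+,\X)$ tends to zero if $sp^+_{C_0}(f)$ is a null set on which \eqref{bdd} holds.
\end{remark}

On sets of positive measure, \eqref{bdd} is not enough in an arbitrary space.

\begin{example}
The function $f(t)=(\Delta(t-n))_{n\ge1}$ belongs to $BUC(\R^+,c_0)$. The supremum in \eqref{bdd} is at most $3$ for every $\xi$, but $\|f(t)\|=1$ for all $t\ge0$.
\end{example}

Recall that $\X$ has the \emph{analytic Radon-Nikodym property} \cite{bd} if every bounded holomorphic function from the unit disc to $\X$ has radial limits, or equivalently nontangential limits, almost everywhere. Reflexive spaces, separable duals and $L^1$-spaces have this property.

\begin{theorem}\label{the tauber}
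Let $\X$ have the analytic Radon-Nikodym property, let $f\in BUC(\R^+,\X)$, and let $\tf$ be its class modulo $C_0$. Suppose that there is a countable set $N$ such that \eqref{bdd} holds for each $\xi\in sp^+_{C_0}(f)\setminus N$, and $\alpha R(\alpha+i\xi)\tf\to0$ as $\alpha\downarrow0$ for each $\xi\in N$. Then $f(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
We combine a category argument with the sawtooth domains of Lusin and Privalov. Put $S=sp^+_{C_0}(f)$. By Theorem \ref{the half} it suffices to show that $S$ is empty. Suppose that it is not.

\medskip
\emph{Step 1: localization.} At every point of $S$ we have $m_1(\tf;\xi,\alpha)\to0$. If $\xi$ were isolated in $S$, we could choose $\hat\psi\in C_c^\infty(\R)$ with $\hat\psi(\xi)=1$ and $S\cap\supp\hat\psi=\{\xi\}$. Lemma \ref{lem cover} would give $\psi*\tf=0$, contrary to $\xi\in S$. So $S$ is perfect. The sets
\[
S_M=\Big\{\xi\in S:\ \Big\|\int_a^be^{-i\xi s}f^0(s)\,ds\Big\|\le M\text{ for all }a<b\Big\},\qquad M=1,2,\dots,
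\]
are closed and cover $S\setminus N$. By Baire's theorem there are $M$ and a bounded open interval $U$ meeting $S$ such that $K:=S\cap\overline U\subset S_M$.

Since $U$ meets $S$, there is $\psi$ with $\hat\psi\in C_c^\infty(U)$ and $\psi*\tf\ne0$. Choose $t_n\to\infty$ and unit vectors $x_n^*\in\X^*$ with $\inf_n|\langle\psi*f(t_n),x_n^*\rangle|>0$. After passing to a subsequence, the functions
\[
g_n(s)=\langle f^0(t_n+s),x_n^*\rangle
\]
converge weak$^*$ in $L^\infty(\R)$ to some $g$, and $\psi*g(0)\ne0$. If $\varphi*\tf=0$, then $\varphi*g=0$. Hence the distribution $\hat g$ is supported in $S$. Moreover,
\begin{equation}\label{gM}
\Big|\int_a^be^{-i\xi s}g(s)\,ds\Big|\le M\qquad(\xi\in K,\ a<b),
\end{equation}
and the same is true of each $g_n$. We shall prove that $\hat g=0$ on $U$, which contradicts $\psi*g(0)\neq0$.

\medskip
\emph{Step 2: $\hat g$ is a bounded function on $U$.} Let $w$ be a Schwartz function with $w(0)=1$ and $\supp\hat w\subset[-1,1]$. The functions
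\[
q_\alpha(\eta)=\int w(\alpha s)g(s)e^{-i\eta s}\,ds
\]
converge to $\hat g$ as distributions when $\alpha\downarrow0$, and $q_\alpha(\eta)=0$ if $\dist(\eta,S)>\alpha$. If $|\eta-\xi|\le\alpha$ for some $\xi\in K$, then \eqref{gM} and integration by parts give $|q_\alpha(\eta)|\le M(\|w\|_1+\|w'\|_1)$. For $\eta$ in a compact subset of $U$ and small $\alpha$, one of these two cases occurs. So $\hat g$ agrees on $U$ with a function $q\in L^\infty(U)$, and $q=0$ a.e.\ outside $K$.

Let $G(\lambda)=r_\lambda*g(0)$ and $G_n(\lambda)=r_\lambda*g_n(0)$ be the Carleman transforms. Then
\begin{equation}\label{jump}
G(\alpha+i\eta)-G(-\alpha+i\eta)=\int e^{-\alpha|s|}e^{-i\eta s}g(s)\,ds\longrightarrow q(\eta)\quad\text{for a.e. }\eta\in U.
\end{equation}
To see this, take $\hat\varphi\in C_c^\infty(U)$ equal to $1$ on an open subinterval $U'$. The contribution of $\varphi*g$ to the integral is the Poisson integral of $\hat\varphi q$, which tends to $q$ a.e.\ on $U'$. The contribution of $g-\varphi*g$ tends to $0$ on $U'$. Indeed, this function has no spectrum in $U'$, so its Carleman transform is holomorphic across $iU'$ \cite[Proposition 4.8.4]{abhn}.

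\medskip
\emph{Step 3: $q=0$ a.e.\ on $K$.} The set
\[
\Omega=\{\alpha+i\eta:\ \eta\in U,\ \dist(\eta,K)<\alpha<|U|+1\}
\]
is a Jordan domain whose boundary is rectifiable and contains $iK$. Let $\Omega^-$ be its reflection in $i\R$. For $\xi\in K$, integration by parts bounds $|G(\lambda)|$ and $|G_n(\lambda)|$ by $M|\lambda-i\xi|/|\re\lambda|$. The same bound holds for $\|\cL f(\lambda)\|$ when $\re\lambda>0$. So $G$ and $G_n$ are bounded by $2M$ on $\Omega\cup\Omega^-$, and $\cL f$ is bounded by $2M$ on $\Omega$. Also $G_n\to G$ pointwise.

A Riemann map of the disc onto a Jordan domain with rectifiable boundary preserves boundary null sets in both directions, and it preserves nontangential approach almost everywhere \cite[Chapters 3 and 10]{dur}. Hence the limits
\[
G^\pm(\eta)=\lim_{\alpha\downarrow0}G(\pm\alpha+i\eta),\quad G_n^\pm(\eta)=\lim_{\alpha\downarrow0}G_n(\pm\alpha+i\eta),\quad H(\eta)=\lim_{\alpha\downarrow0}\cL f(\alpha+i\eta)
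\]
exist for a.e.\ $\eta\in K$. For the last one we use the hypothesis on $\X$, and we obtain $H\in L^\infty(K,\X)$. In the disc, bounded pointwise convergence of holomorphic functions implies weak$^*$ convergence of their boundary values, because the Poisson kernels span a dense subspace of $L^1$ of the circle. Therefore $G_n^\pm\to G^\pm$ weak$^*$ in $L^\infty(K)$.

For $\re\lambda>0$ we have
\[
e^{\lambda t_n}\langle\cL f(\lambda),x_n^*\rangle=G_n(\lambda)+\int_{-t_n}^0e^{-\lambda s}g_n(s)\,ds .
\]
The last integral is an entire function of $\lambda$, and it equals $-G_n(\lambda)$ when $\re\lambda<0$. Thus $G_n^+(\eta)-G_n^-(\eta)=e^{i\eta t_n}\langle H(\eta),x_n^*\rangle$ a.e.\ on $K$. Let $\chi\in L^1(K)$. By \eqref{jump} and the Riemann-Lebesgue lemma for Bochner integrals,
\[
\Big|\int_K\chi q\,d\eta\Big|=\lim_n\Big|\int_K\chi\,(G_n^+-G_n^-)\,d\eta\Big|\le\lim_n\Big\|\int_Ke^{i\eta t_n}\chi(\eta)H(\eta)\,d\eta\Big\|=0 .
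\]
So $q=0$ a.e.\ on $U$, which is the contradiction we wanted.
\end{proof}

\section{Applications to Evolution Equations}

Let $A$ be a closed operator on $\X$, not necessarily a generator, and let $f\in BC(J,\X)$. A continuous function $u$ is a \emph{mild solution} of
\begin{equation}\label{eq}
u'(t)=Au(t)+f(t),\qquad t\in J,
\end{equation}
if $\int_0^tu\in D(A)$ and $u(t)-u(0)=A\int_0^tu+\int_0^tf$ for all $t\in J$. In this section $\F$ satisfies (F1) if $J=\R$, and (F$^+$) if $J=\R^+$. We also assume that $\F$ is invariant under all bounded operators on $\X$, acting pointwise. Spectral inclusions like the next one are known \cite[Theorem 4.3]{bg}; we include the short proof.

\begin{lemma}\label{lem mild}
Let $f\in\F$, and let $u\in BC(J,\X)$ be a mild solution of \eqref{eq}. For $\lambda\in\rho(A)\setminus i\R$ and $k\ge1$, the element $R(\lambda)^k\tu$ is the class of $R(\lambda,A)^ku(\cdot)$. Moreover, $sp(\tu)\subset\sigma_i(A)$.
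\end{lemma}

\begin{proof}
Put $v=R(\lambda,A)u(\cdot)$. Applying $R(\lambda,A)$ to the integrated equation shows that $v$ is continuously differentiable and $\lambda v-v'=u-R(\lambda,A)f$. Since $v$ is bounded, it equals $r_\lambda*(u-R(\lambda,A)f)$, up to the term $e^{\lambda t}v(0)\in C_0$ when $J=\R^+$ and $\re\lambda<0$. Hence $\tilde v=R(\lambda)\tu$. Bounded operators on $\X$ commute with convolution, which gives the formula for all $k$. Finally, $\tilde v$ depends holomorphically on $\lambda\in\rho(A)$, so Lemma \ref{lem basic}(3) applies.
\end{proof}

Put $m_u(\xi,\alpha)=\sup_{t\in J}\|\alpha^kR(\alpha+i\xi,A)^ku(t)\|$ if $\alpha+i\xi\in\rho(A)$, and $m_u(\xi,\alpha)=\infty$ otherwise. Here $k\ge1$ is arbitrary. By the lemma, $m_k(\tu;\cdot,\cdot)\le m_u$.

\subsection{Solutions on the line}
Theorem \ref{the loomis} and Lemma \ref{lem mild} give the following result.

\begin{corollary}
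Suppose that $\F$ also satisfies {\rm(F2)}. Let $f\in\F$, and let $u\in BC(\R,\X)$ be a mild solution of \eqref{eq}. Assume that $\sigma_i(A)$ is the union of a countable set and a set negligible for $m_u$. Then $u\in\F$ if and only if $\delta_\F(u)=0$.
\end{corollary}

\subsection{Solutions on the half line}
In the same way, Theorem \ref{the half} gives the next statement.

\begin{corollary}
Let $f\in\F$, and let $u\in BC(\R^+,\X)$ be a mild solution of \eqref{eq}. Assume that $\sigma_i(A)$ is negligible for $m_u$. Then $u\in\F$ if and only if $\delta_\F(u)=0$.
\end{corollary}

From now on $A$ generates a $C_0$-semigroup with $\|T(t)\|\le M$ for $t\geq0$, and $\F=C_0(\R^+,\X)$. For $x\in\X$, the orbit $u=T(\cdot)x$ is uniformly continuous. By \eqref{defect},
\[
\|\tu\|_*=\|\tu\|=\limsup_{t\to\infty}\|T(t)x\| .
\]
Put $S_x=sp(\tu)$. By Lemma \ref{lem mild}, $S_x\subset\sigma_i(A)$ and
\begin{equation}\label{orbit}
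m_k(\tu;\xi,\alpha)\le M\|\alpha^kR(\alpha+i\xi,A)^kx\| .
\end{equation}
If $i\xi$ is not an eigenvalue of $A^*$, then $i\xi-A$ has dense range, and hence $\alpha R(\alpha+i\xi,A)\to0$ strongly.

\begin{theorem}\label{the ablv}
For every $x\in\X$ and $k\ge1$ there is a positive measure $\mu$, concentrated on $S_x$, such that
\[
\mu(I(\xi,\alpha))\le\|\alpha^kR(\alpha+i\xi,A)^kx\|\quad(\xi\in\R,\ \alpha>0),\qquad\limsup_{t\to\infty}\|T(t)x\|\le C_kM\mu(\R).
\]
If $A^*$ has no imaginary eigenvalues, then $\mu$ has no atoms. If $S_x$ is negligible for the function $\|\alpha^kR(\alpha+i\xi,A)^kx\|$, then $T(t)x\to0$.
\end{theorem}

\begin{proof}
Divide the measure of Theorem \ref{the half} by $M$, and use \eqref{orbit} and Lemma \ref{lem null}.
\end{proof}

\begin{remark}
Case (N0) gives the Arendt-Batty-Lyubich-V\~u theorem and its individual form \cite[Theorem 1.6]{cnv}. Case (N3) with $k=2$ gives the pointwise criterion of \cite{ct}, with a lower limit in place of the limit.
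\end{remark}

The geometry of $\X$ improves the exponents. If $\X$ has Fourier type $p\in(1,2]$, there is a constant $K_p$ such that
\begin{equation}\label{type}
\int_0^{2\pi}\Big\|\sum_je^{in_js}x_j\Big\|\,ds\le K_p\Big(\sum_j\|x_j\|^p\Big)^{1/p}
\end{equation}
for all finite families of vectors $x_j$ and distinct integers $n_j$ \cite[Section 2.4]{hnvw}. This is the only consequence of Fourier type that we use.

\begin{theorem}\label{the type}
Let $\X$ have Fourier type $p\in(1,2]$, let $x\in\X$, and let $0<\gamma\le1$. Suppose that $S_x\subset N\cup E$, where
\begin{enumerate}
\item $N$ is countable, and $\alpha R(\alpha+i\xi,A)x\to0$ for each $\xi\in N$;
\item $\dim_HE<p\gamma$, and $\|R(\alpha+i\xi,A)x\|=O(\alpha^{\gamma-1})$ for each $\xi\in E$.
\end{enumerate}
Then $T(t)x\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
We first estimate sums of pieces of equal width. Let $\alpha>0$, let $n_j$ be finitely many distinct integers, and let $\psi_j\in L^1$ satisfy $\supp\hat\psi_j\subset I(n_j\alpha,5\alpha)$. We claim that
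\begin{equation}\label{lp}
\Big\|\sum_j\psi_j*\tu\Big\|\le C\Big(\sum_j\|\psi_j*\tu\|^p\Big)^{1/p},
\end{equation}
where $C$ depends only on $M$ and $K_p$.

Put $u_j=\psi_j*u^0$ and $V_s=\sum_je^{in_js}u_j$. Fix a Schwartz function $w$ with $\hat w=1$ on $[-5,5]$. In the notation of (W2), $\psi_j=w_{n_j\alpha,\alpha}*\psi_j$. Hence
\[
\sum_ju_j(t)=\int w(s)V_s(t-s/\alpha)\,ds .
\]
For every $\varphi\in L^1$ we have
\[
\limsup_{t\to\infty}\|\varphi*u^0(t)\|\le M\liminf_{t\to\infty}\|\varphi*u^0(t)\| .
\]
Indeed, if $\varphi$ has compact support, then $\varphi*u^0(t+\tau)=T(\tau)(\varphi*u^0)(t)$ for large $t$ and all $\tau\ge0$. The general case follows by approximation. This inequality applies to each $V_s$. Using Fatou's lemma twice, we get
\[
\limsup_{t\to\infty}\Big\|\sum_ju_j(t)\Big\|\le\int|w(s)|\limsup_{t\to\infty}\|V_s(t)\|\,ds\le M\liminf_{t\to\infty}\int|w(s)|\,\|V_s(t)\|\,ds .
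\]
Now \eqref{type} and the rapid decay of $w$ give \eqref{lp}.

\medskip
Let $\|\psi\|_1\le1$, with $\supp\hat\psi$ compact. It suffices to prove that $\psi*\tu=0$. For this we only use the inclusion $S_x\cap\supp\hat\psi\subset N\cup E$.

Write $m=m_1(\tu;\cdot,\cdot)$. Fix $d$ with $\dim_HE<d<p\gamma$, and let $\varepsilon>0$. Cover $N$ by open intervals, with centers $\xi_j$ and radii $\alpha_j$, such that $\sum m(\xi_j,\alpha_j)\le\varepsilon$. By \eqref{orbit}, $E$ is the union of the sets
\[
E_l=\{\xi\in E:\ m(\xi,\alpha)\le l\alpha^\gamma\text{ for }0<\alpha\le1\},\qquad l=1,2,\dots
\]
Since $\cH^d(E_l)=0$, we can cover $E_l$ by open intervals centered in $E_l$, with radii of the form $2^{-n}$, $n\ge0$, so that the $d$-th powers of the radii have sum at most $\varepsilon_l=(\varepsilon2^{-l}/l)^p$.

From all these intervals choose a minimal finite cover of $S_x\cap\supp\hat\psi$. No point lies in three of the chosen intervals. Decompose $\psi*\tu$ by Lemma \ref{lem cover}. The pieces that come from $N$ have total norm at most $B_1\varepsilon$.

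Now fix $l$ and $n$, and consider the chosen intervals of radius $\alpha=2^{-n}$ that come from $E_l$. There are at most $\varepsilon_l2^{nd}$ of them, and each corresponding piece has norm at most $B_1l2^{-n\gamma}$. If $\xi_j$ is the center of such an interval and $n_j=\lfloor\xi_j/\alpha\rfloor$, then the interval contains $n_j\alpha$. So each integer occurs at most twice among the $n_j$. Also $I(\xi_j,4\alpha)\subset I(n_j\alpha,5\alpha)$. By \eqref{lp}, the sum of these pieces has norm at most
\[
2CB_1\,l\,2^{-n\gamma}(\varepsilon_l2^{nd})^{1/p}=2CB_1\,\varepsilon\,2^{-l}\,2^{-n(\gamma-d/p)} .
\]
Summing over $l$ and $n$ gives $\|\psi*\tu\|\le C'\varepsilon$, with $C'$ independent of $\varepsilon$. Hence $\psi*\tu=0$.
\end{proof}

\begin{corollary}\label{cor range}
Let $A$ generate a bounded $C_0$-semigroup, and suppose that $A^*$ has no imaginary eigenvalues. Let $0<\gamma\le1$, and let $N\subset\R$ be countable. Assume that, for each $L>0$, the subspace
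\begin{equation}\label{range}
\bigcap\big\{\Rg(i\xi-A)^\gamma:\ \xi\in\sigma_i(A)\setminus N,\ |\xi|\le L\big\}
\end{equation}
is dense in $\X$. Then the semigroup is strongly stable in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma_i(A)$ has $\sigma$-finite $\cH^\gamma$-measure;
\item[(b)] $\X$ has Fourier type $p\in(1,2]$, and $\dim_H\sigma_i(A)<p\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $A_\xi=i\xi-A$, and suppose that $x=A_\xi^\gamma z$. We know that $\alpha(\alpha+A_\xi)^{-1}z\to0$ and $\|A_\xi(\alpha+A_\xi)^{-1}\|\le1+M$. If $\gamma<1$, we apply the moment inequality $\|A_\xi^\gamma v\|\le C\|v\|^{1-\gamma}\|A_\xi v\|^\gamma$ \cite[Section 6.6]{haa} to $v=(\alpha+A_\xi)^{-1}z$. It gives
\[
\|\alpha R(\alpha+i\xi,A)x\|=o(\alpha^\gamma).
\]
If $\gamma=1$, we get directly $\|\alpha^2R(\alpha+i\xi,A)^2x\|=o(\alpha)$. For $\gamma=1$ condition (a) always holds, so in case (b) we may assume that $\gamma<1$.

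Let $x$ belong to the subspace \eqref{range}, let $\|\psi\|_1\le1$ and $\supp\hat\psi\subset[-L,L]$, and put $y=\psi*\tu$. Then $sp(y)\subset\sigma_i(A)\cap[-L,L]$. In case (a), this set is negligible for $m_2(y;\cdot,\cdot)$, by (N0) and (N1). Theorem \ref{the half}, applied to the uniformly continuous function $\psi*u$, gives $y=0$. In case (b), the proof of Theorem \ref{the type} gives $y=0$.

By density, $\psi*\tu=0$ for every $x\in\X$. Since $L$ is arbitrary, $\|\tu\|_*=0$ for every $x$.
\end{proof}

\begin{remark}
For $\gamma=1$, part (a) contains the range theorem of \cite{bct}, and it gives \cite[Corollary 1.5]{cnv} without the null set hypothesis.

The threshold $p\gamma$ cannot be raised for any $p\in[1,2]$. Let $\Lambda\subset\R$ be compact with $\dim_H\Lambda>d>p\gamma$, and let $\nu$ be a probability measure on $\Lambda$ with $\nu(I(\xi,r))\le Cr^d$. The space $L^p(\nu)$ has Fourier type $p$. On it, multiplication by $i\eta$ generates a group of isometries, and the adjoint of this generator $A$ has no eigenvalues. We have $\sigma_i(A)\subset\Lambda$. Since $\int|\xi-\eta|^{-p\gamma}d\nu(\eta)<\infty$ for every $\xi$, all bounded functions belong to \eqref{range}.

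For $p>1$ we do not settle the borderline case $\dim_H\sigma_i(A)=p\gamma$. Thus part (b) complements the theorem of \cite{boct}, which is the borderline case $p\gamma=1$, and does not contain it.
\end{remark}

\end{document}
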